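# A short proof of the dimension formula for rings of components of Hurwitz spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seguin showed that the spectrum of the ring of components of Hurwitz spaces of $G$-covers of the projective line is stratified by the subgroups of $G$, and that each stratum has dimension one more than a splitting number. We give a short elementary proof. The upper bound on the dimension comes from one application of the pigeonhole principle, and the lower bound from one explicit prime ideal. The proof counts no components and works in every characteristic.

## 1. Introduction

### The theorem

Fix a finite group $G$, a nonempty set $D$ of nontrivial conjugacy classes of $G$, a map $\xi:D\to\mathbb Z_{>0}$, and a field $k$. Let $c$ be the union of the classes in $D$. Write $g^h=h^{-1}gh$ and $\mathbb N=\{0,1,2,\dots\}$.

Let $S$ be the monoid generated by letters $[g]$, for $g\in c$, subject to
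$$[g][h]=[h][g^h].\tag{1}$$
These relations are the Hurwitz moves, so $S$ is the monoid of braid orbits of tuples in $c$ under concatenation. For $x\in S$, the relations preserve the product $\pi(x)\in G$ of its letters, the group $\langle x\rangle$ they generate, and the number of letters in each class of $D$.

A *component* of degree $n\in\mathbb N$ is an element $x\in S$ with $\pi(x)=1$ that has exactly $n\xi(\delta)$ letters in each $\delta\in D$. The components form a commutative monoid $M$. The *ring of components* is the monoid algebra $R=k[M]$.

For a subgroup $H\subseteq G$, let $I_H$ be the ideal spanned by the components $x$ with $\langle x\rangle\supseteq H$, and $I_H^*$ the ideal spanned by those with $\langle x\rangle\supsetneq H$. The *stratum* of $H$ is the locally closed set
$$\gamma(H)=V(I_H^*)\setminus V(I_H)\subseteq\operatorname{Spec}R.$$
The subgroup $H$ is *$D$-generated* if it meets every class in $D$ and is generated by $c\cap H$. Its *splitting number* is then
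$$\Omega(D_H)=\#\{\text{conjugacy classes of }H\text{ contained in }c\}-|D|.$$

**Theorem.** *Let $k$ be any field.*

1. *$\operatorname{Spec}R=\bigsqcup_{H\subseteq G}\gamma(H)$.*
2. *If $H$ is $D$-generated, then $\gamma(H)$ has Krull dimension $\Omega(D_H)+1$.*

*Among the remaining strata, $\gamma(1)$ is a point and the others are empty.*

### Previous work

When the characteristic of $k$ does not divide $|G|$, this is due to Seguin [S1, Theorems 1.1 and 1.2]; see also the recent survey [Dè]. I know of no other proof. Seguin obtains part 1 by induction over subgroups. His proof of part 2 has three stages.

- He describes the closure of $\gamma(H)$ by an ideal quotient and applies the Hilbert–Serre theorem.
- He uses the asymptotic count of components with group $H$ from [S2].
- He shows that nilpotent elements contribute negligibly to this count. This stage uses the classification of large components by the lifting invariant [W], a Frobenius argument in characteristic prime to $|G|$, and an ultraproduct to reach characteristic zero.

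There are related results for the noncommutative algebra $k[S]$. Jespers, Kubat and Van Antwerpen [JKV] compute its Gelfand–Kirillov dimension, Davis and Schlank [DS] determine the degree of its Hilbert polynomial, and Bianchi and Miller [BM] use it to bound the growth of higher homology. These results do not involve the proportions $\xi$ or the strata $\gamma(H)$.

### What is new

The proof below removes all three stages, together with the hypothesis on the characteristic. We work modulo one prime ideal at a time, so nilpotents never appear. The main observation is that two components outside a prime of $\gamma(H)$, with the same number of letters in each conjugacy class of $H$, have a root of unity as their ratio in the residue field.

The three facts about words in Section 2 are known (see [JKV, §2] and [S2, §2]), and we reprove them. The use of central powers of letters goes back to Conway and Parker [FV, Appendix]. Studying a prime of a monoid algebra through the monomials outside it is standard for binomial ideals [ES].

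We quote two textbook facts.

- **Dickson's lemma.** Every subset of $\mathbb N^r$ has finitely many minimal elements for the coordinatewise order.
- **Dimension is transcendence degree.** If $A$ is a finitely generated commutative $k$-algebra and $X\subseteq\operatorname{Spec}A$ is nonempty and locally closed, then
$$\dim X=\max_{\mathfrak p\in X}\ \operatorname{trdeg}_k(A/\mathfrak p).\tag{2}$$
This follows from the equality $\dim=\operatorname{trdeg}$ for finitely generated domains [E, §13.1], by covering $X$ with affine open sets.

## 2. Three facts about words

Put $e=|G|$ and $z_g=[g]^e$ for $g\in c$. Fix a total order on $c$. For $a\in\mathbb N^c$, put $w(a)=\prod_{g\in c}[g]^{a_g}$, with the factors in increasing order.

**(A)** *If $\pi(x)=1$, then $x$ is central in $S$.*

Indeed, (1) gives $[g]\,x=x\,[g^{\pi(x)}]$. In particular $M$ is commutative, each $z_g$ is central, and
$$w(a+eb)=w(a)\prod_{g\in c}z_g^{\,b_g}\qquad(a,b\in\mathbb N^c).\tag{3}$$

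**(B)** *Every $x\in S$ equals $w(a)$ for some $a\in\mathbb N^c$.*

The words representing $x$ all have the same length. Take the lexicographically least one. It has no adjacent letters $[g][h]$ with $g>h$, since (1) would then give a smaller word.

**(C)** *If $m\in S$, $g\in c$ and $h\in\langle m\rangle$, then $mz_g=mz_{g^h}$.*

First suppose that $h$ is a letter of $m$, say $m=u[h]v$. By (A) and (1),
$$mz_g=u\,z_g[h]\,v=u\,[h]z_{g^h}\,v=mz_{g^h}.$$
This holds for all $g\in c$, so it can be iterated. Every element of the finite group $\langle m\rangle$ is a product of letters of $m$, which proves (C).

To apply (2) to $R$, we check that $M$ is finitely generated. In each residue class modulo $e$, take the minimal elements among the nonzero $a\in\mathbb N^c$ with $w(a)\in M$. By Dickson's lemma this gives a finite set $F$. By (B) and (3), every nonempty component has the form $w(a+eb)=w(a)w(eb)$ with $a\in F$. The factor $w(eb)$ is a shorter component: its product is $1$, and its class counts are the difference of those of two components. By induction on length, $w(F)$ generates $M$.

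## 3. Proof of the theorem

### The stratification

Let $\mathfrak p$ be a prime ideal of $R$. The set $M\setminus\mathfrak p$ contains $1$ and is closed under multiplication. Choose $m\in M\setminus\mathfrak p$ with $|\langle m\rangle|$ maximal, and put $H_{\mathfrak p}=\langle m\rangle$. For every $x\in M\setminus\mathfrak p$, maximality gives
$$\langle x\rangle\subseteq\langle mx\rangle=H_{\mathfrak p}.$$
Hence $I_H\not\subseteq\mathfrak p$ if and only if $H\subseteq H_{\mathfrak p}$, and $I_H^*\not\subseteq\mathfrak p$ if and only if $H\subsetneq H_{\mathfrak p}$. Therefore
$$\gamma(H)=\{\mathfrak p: H_{\mathfrak p}=H\}.\tag{4}$$
This proves part 1.

The group of a nonempty component is $D$-generated, so $H_{\mathfrak p}$ is trivial or $D$-generated. It is trivial exactly when $\mathfrak p$ is the maximal ideal spanned by the nonempty components. This proves the last sentence of the theorem.

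### Class counts

Now let $H$ be $D$-generated. Let $\mathcal C$ be the set of conjugacy classes of $H$ contained in $c$, and put
$$d=|\mathcal C|-|D|+1=\Omega(D_H)+1,\qquad M_H=\{x\in M:\langle x\rangle\subseteq H\}.$$
For $x\in M_H$, let $\mu(x)\in\mathbb N^{\mathcal C}$ record the number of letters of $x$ in each class $C\in\mathcal C$. This is well defined by (1), and $\mu(xy)=\mu(x)+\mu(y)$. The values of $\mu$ lie in
$$W=\Big\{v\in\mathbb Q^{\mathcal C}:\ \Big(\sum_{C\subseteq\delta}v_C\Big)_{\delta\in D}\in\mathbb Q\,\xi\Big\}.$$
The summation map $\mathbb Q^{\mathcal C}\to\mathbb Q^D$ is surjective, because $H$ meets every $\delta\in D$. Since $W$ is the preimage of a line, $\dim W=d$.

### The lower bound

The space $W$ contains a vector with all coordinates positive: share each $\xi(\delta)$ equally among the classes $C\subseteq\delta$. Adding a large multiple of it makes any vector positive, so $W$ has a basis of positive vectors. For each vector $v$ of this basis and a sufficiently divisible integer $\ell>0$, the element
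$$x_v=\prod_{C\in\mathcal C}\ \prod_{g\in C}z_g^{\,\ell v_C/|C|}$$
is a component with $\langle x_v\rangle=H$ and $\mu(x_v)=e\ell v$.

Define a $k$-linear map $\varphi:R\to k[t_C:C\in\mathcal C]$ on components by
$$\varphi(x)=\begin{cases}t^{\mu(x)}&\text{if }x\in M_H,\\ 0&\text{otherwise.}\end{cases}$$
It is a ring homomorphism, since $xy\in M_H$ if and only if both $x$ and $y$ lie in $M_H$. Its kernel $\mathfrak q$ is prime and $M\setminus\mathfrak q=M_H$, so $\mathfrak q\in\gamma(H)$ by (4).

The $d$ monomials $\varphi(x_v)$ have linearly independent exponent vectors, so they are algebraically independent. Thus $\operatorname{trdeg}_k(R/\mathfrak q)\ge d$, and (2) gives $\dim\gamma(H)\ge d$.

### The upper bound

Let $\mathfrak p\in\gamma(H)$. By (4), we have $M\setminus\mathfrak p\subseteq M_H$, and some $m\in M\setminus\mathfrak p$ has group $H$.

**Lemma.** *If $x,y\in M\setminus\mathfrak p$ and $\mu(x)=\mu(y)$, then $x^r\equiv y^r\pmod{\mathfrak p}$ for some $r\ge1$.*

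*Proof.* Let $N=e^{|c|}$. Using (B), write each of the $N+1$ products $x^iy^{N-i}$, for $0\le i\le N$, in the form $w(a)$. By the pigeonhole principle, two of the exponent vectors agree modulo $e$. So for some $i<j$ and some $a,b,b'\in\mathbb N^c$,
$$x^iy^{N-i}=w(a+eb),\qquad x^jy^{N-j}=w(a+eb').$$
These two components have all their letters in $H$ and have the same image under $\mu$. Hence $b$ and $b'$ are supported on $c\cap H$ and have the same sum over each class $C\in\mathcal C$.

By (A) and (C), in the presence of $m$ we may replace any factor $z_g$ by $z_{g^h}$ with $h\in H$. Therefore $m\prod_g z_g^{\,b_g}=m\prod_g z_g^{\,b'_g}$ in $S$. Multiplying by $w(a)$ and using (3), we obtain
$$m\,x^iy^{N-i}=m\,x^jy^{N-j}.$$
This is an equality in $M$. Since $m$, $x$ and $y$ are nonzero in the domain $R/\mathfrak p$, we may cancel there to get $x^{j-i}\equiv y^{j-i}$. ∎

Take any $d+1$ components $x_0,\dots,x_d\in M\setminus\mathfrak p$. Their images under $\mu$ lie in $W$, so they satisfy a nontrivial linear relation with integer coefficients. Separating positive and negative coefficients gives distinct $\alpha,\beta\in\mathbb N^{d+1}$ with
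$$\mu\Big(\prod_i x_i^{\alpha_i}\Big)=\mu\Big(\prod_i x_i^{\beta_i}\Big).$$
By the lemma, for some $r\ge1$,
$$\prod_i x_i^{r\alpha_i}\equiv\prod_i x_i^{r\beta_i}\pmod{\mathfrak p}.$$
As $r\alpha\ne r\beta$, the images of $x_0,\dots,x_d$ in $R/\mathfrak p$ are algebraically dependent over $k$.

The components outside $\mathfrak p$ generate the $k$-algebra $R/\mathfrak p$, so a transcendence basis can be chosen among them. Thus $\operatorname{trdeg}_k(R/\mathfrak p)\le d$ for every $\mathfrak p\in\gamma(H)$, and (2) gives $\dim\gamma(H)\le d$. This completes the proof of the theorem. ∎

## References

[BM] A. Bianchi and J. Miller, *Polynomial stability of the homology of Hurwitz spaces*, arXiv:2303.11194.

[DS] A. Davis and T. M. Schlank, *The Hilbert polynomial of quandles and colorings of random links*, arXiv:2304.08314.

[Dè] P. Dèbes, *Hurwitz spaces and inverse Galois theory*, arXiv:2601.06532.

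[E] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Graduate Texts in Mathematics 150, Springer, 1995.

[ES] D. Eisenbud and B. Sturmfels, *Binomial ideals*, Duke Math. J. 84 (1996), 1–45.

[FV] M. Fried and H. Völklein, *The inverse Galois problem and rational points on moduli spaces*, Math. Ann. 290 (1991), 771–800.

[JKV] E. Jespers, Ł. Kubat and A. Van Antwerpen, *The structure monoid and algebra of a non-degenerate set-theoretic solution of the Yang–Baxter equation*, arXiv:1812.02026.

[S1] B. Seguin, *The geometry of rings of components of Hurwitz spaces*, arXiv:2210.12793.

[S2] B. Seguin, *Counting components of Hurwitz spaces*, arXiv:2409.18246.

[W] M. M. Wood, *An algebraic lifting invariant of Ellenberg, Venkatesh, and Westerland*, Res. Math. Sci. 8 (2021).
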